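\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fub}{\bar{\mathfrak{u}}}
\newcommand{\fqb}{\bar{\mathfrak{q}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
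\newcommand{\ft}{\mathfrak{t}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zo}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Mackey analogy via universal standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend every irreducible Harish-Chandra module of a real reductive group to a canonical admissible family over the contraction to the Cartan motion group, and we compute all its fibers. The nonzero fibers are Langlands standard modules. The special fiber has a unique irreducible quotient, the one predicted by the Mackey analogy. The families come from universal standard modules whose endomorphism algebras are constant along the contraction. It follows that the derived categories of the two groups have semiorthogonal decompositions with the same components.
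\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to realize the Mackey analogy by canonical families of representations, for the whole admissible dual, and to lift it from irreducible modules to derived categories.

Let $G_\R$ be a real reductive group with maximal compact subgroup $K_\R$ and Cartan decomposition $\fg_\R=\fk_\R\oplus\fs_\R$. Mackey (\cite{Mackey}) observed that the representations of $G_\R$ resemble those of its \emph{Cartan motion group} $K_\R\ltimes\fs_\R$. A precise bijection was found by Higson for complex groups (\cite{Higson08}, \cite{Higson11}) and by Afgoustidis in general (\cite{Afg}), for both the tempered and the admissible duals. Following \cite{Yu}, we call it the \emph{Mackey-Higson-Afgoustidis (MHA) bijection}.

The two Lie algebras are the fibers $\fg$ and $\fg_0$ of a Lie algebra $\fg_t$ over $\C[t]$ (\cite{BHS}). The main theorem of Yu's paper \cite{Yu} extends each irreducible \emph{tempered} module to a $(\fg_t,K)$-module, whose special fiber admits the MHA partner as a quotient. That family is built from a $\mathcal D$-module on a chosen $K$-orbit. Its admissibility and its independence of the choice were left open, and the nontempered case was only outlined, together with a conjecture on the fiber at $t=1$. For $SL(2,\R)$ the admissible dual was treated by Subag (\cite{Subag}).

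The strongest general result that we know is due to Gaudillot-Estrada (\cite{GE}). He filters the Hecke algebra of $(\fg_t,K)$ by the length of $K$-types. Using work of Delorme (\cite{Delorme}), he maps a corner of each subquotient to a constant family of algebras, by a homomorphism that induces a homeomorphism of primitive spectra. He deduces that the truncated Hecke algebras of the two groups have the same periodic cyclic homology. He notes that his homomorphism is an isomorphism for $SL(2,\R)$ and leaves the general case open.

Our construction is as follows. For a $K$-type $\sigma$, divide the projective module $\U\fg_t\otimes_{\U\fk}\sigma$ by the submodule generated by all smaller $K$-types, and call the quotient $\Delta(\sigma)$. The $K$-types fall into finite packets $\gamma$, and we put $\Delta_\gamma=\bigoplus_{\sigma\in\gamma}\Delta(\sigma)$. Theorem \ref{thm:structure} says that
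\[ \End\Delta_\gamma\cong E_\gamma[t],\qquad E_\gamma=\Sym(\fa)^{W^0}\rtimes R, \]
where $W^0$ is a reflection group and $R$ is the $R$-group of the packet. It also says that $\Delta_\gamma$ is projective over this algebra and has no higher extensions with modules free of smaller $K$-types. Thus the algebras studied in \cite{GE} are themselves constant, and not only their spectra (Corollary \ref{cor:hecke}). The derived categories of $(\fg,K)$ and $(\fg_0,K)$ have semiorthogonal decompositions with the same components $D^b(E_\gamma)$ (Theorem \ref{thm:derived}). So the truncated Hecke algebras also have the same Hochschild homology and algebraic $K$-theory. The derived categories themselves are inequivalent unless $[\fs,\fs]=0$ (Proposition \ref{prop:sharp}).

The main result is Theorem \ref{thm:main}. Tensoring $\Delta_\gamma$ with simple $E_\gamma$-modules gives one admissible family for every irreducible $(\fg,K)$-module, tempered or not. We determine every fiber, show that the MHA partner is the only irreducible quotient of the special fiber, and characterize the family intrinsically. In the tempered case it is the part of Yu's family generated by the minimal $K$-types, whatever orbit is chosen (Corollary \ref{cor:yu}).

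Several ingredients have a history. The comparison of $K$-types through Lie algebra cohomology is Vogan's (\cite{V79}, \cite{V81}), and we use the convex geometric form of his parameter due to Carmona and to Salamanca-Riba and Vogan (\cite{SV}). The algebras $E_\gamma$ appear, as quotients, in \cite{Delorme} and \cite{GE}. At $t=0$ our decomposition is of the kind obtained from zonotopes by \v{S}penko and Van den Bergh (\cite{SVdB}, see also \cite{BPT}), and for complex groups it is close to \cite{Bez}. The reduction to rank one in Proposition \ref{prop:restriction} is modeled on \cite{Broer}.

\medskip
{\bf Notations.} As in \cite{Yu}, $G$ is a connected reductive algebraic group defined over $\R$, and $G_\R$ has finite index in its real points. Dropping the subscript $\R$ means complexification, and $\theta$ is the Cartan involution. For a $\theta$-stable subspace $\mathfrak v$ we write $\mathfrak v_\fk=\mathfrak v\cap\fk$ and $\mathfrak v_\fs=\mathfrak v\cap\fs$. We fix a symmetric form on $\fg$, invariant under $G$ and $\theta$ and positive definite on $i\fk_\R\oplus\fs_\R$, and use it to identify spaces with their duals. A weight of a torus is \emph{real} if it lies in the real span of the algebraic characters.

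\section{The Mackey-Higson-Afgoustidis bijection}

\subsection{The height of a $K$-type}

Fix a maximal torus $T$ of $K$ and a positive system of roots of $\fk$, with half sum $\rho_c$. Let $T^+\subset K$ be the normalizer of these data. The group $K$ may be disconnected. Taking highest weight vectors is a bijection from $K$-types to irreducible $T^+$-modules with dominant weights (\cite[Theorem 4.25]{KV}).

In the space of real weights of $T$ consider the zonotope
\[ \Zo=\sum_\beta\,[0,\tfrac12]\,\beta, \]
where $\beta$ runs over the weights of $T$ on $\fg$, with multiplicities. Its support function is $h(\xi)=\frac14\tr|\ad\xi|$. Its vertices are the half sums of the $\theta$-stable positive systems, so they all have the same length. A point $y\in\Zo$ is the point nearest to $x$ if and only if $\la x-y,y\ra=h(x-y)$. In that case
\begin{equation}\label{eq:dual}
 \la x,\xi\ra-h(\xi)-\tfrac12|\xi|^2\le\tfrac12|x-y|^2\quad\text{for all }\xi,\quad\text{with equality only at }\xi=x-y.
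\end{equation}

\begin{definition}
For a dominant weight $\varpi$, let $\lambda(\varpi)$ be the vector $x-y$ obtained from $x=\varpi+2\rho_c$. The \emph{height} and the \emph{norm} of a $K$-type $\sigma$ with highest weight $\varpi$ are
\[ \hgt\sigma=|\lambda(\varpi)|,\qquad |\sigma|=|\varpi+2\rho_c|. \]
We write $\tau\prec\sigma$ if both $\hgt\tau<\hgt\sigma$ and $|\tau|<|\sigma|$. The \emph{minimal $K$-types} of a module are those of least norm.
\end{definition}

The map $\varpi\mapsto\lambda(\varpi)$ is $T^+$-equivariant, so the choice of $\varpi$ does not matter. Only finitely many $K$-types have height below a given bound. Choose a $\theta$-stable positive system, with half sum $\rho$, for which $x$ is dominant. By Weyl invariance the maximum in \eqref{eq:dual} is attained on its closed chamber, where $h=\la\rho,\cdot\ra$. So $\lambda(\varpi)$ is the projection of $\varpi+2\rho_c-\rho$ to that chamber. This is Vogan's parameter of $\sigma$, in the form given in \cite[\S\S1--2]{SV}.

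\subsection{Mackey data}

Let $\fa_0$ be the complexification of a maximal abelian subspace of $\fs_\R$. For $\chi\in\fa_0^*$ let $L^\chi$ be its centralizer in $G$, and put $K^\chi=K\cap L^\chi$. A \emph{Mackey datum} is a pair $(\chi,\mu)$ with $\mu$ a $K^\chi$-type. It defines a module $M_0(\chi,\mu)=\Ind_{K^\chi}^K\mu$ over $\fg_0=\fk\ltimes\fs$, in which $X\in\fs$ acts by multiplication by the function
\[ m_X(k)=\chi(\Ad(k^{-1})X). \]
These modules are irreducible, and they exhaust the irreducible $(\fg_0,K)$-modules (\cite{CD}).

By a theorem of Vogan, $L^\chi_\R$ has a unique irreducible tempered module $V(\mu)$ with real infinitesimal character and minimal $K^\chi$-type $\mu$. For a real parabolic subgroup $P$ with Levi factor $L^\chi_\R$, let $I_P(\chi,\mu)$ be the Harish-Chandra module of the normalized induction of $V(\mu)\otimes e^\chi$. We use the following parts of the classification by minimal $K$-types.

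\begin{theorem}[Langlands, Vogan; \cite{V79}, {\cite[Chapter 6]{V81}}, \cite{SV}]\label{thm:vogan}
Let $\hgt\mu$ be the height computed for $L^\chi$.
\begin{enumerate}
\item The infinitesimal character $\eta$ of $V(\mu)$ has length $\hgt\mu$. The type $\mu$ occurs once in $V(\mu)$, and all other $K^\chi$-types have greater height.
\item The least height of a $K$-type of $I_P(\chi,\mu)$ is $\hgt\mu$. The $K$-types of this height are the minimal ones.
\item If $\operatorname{Re}\chi$ is weakly dominant for $P$, then $I_P(\chi,\mu)$ is a Langlands standard module. Its unique irreducible quotient $M(\chi,\mu)$ contains its minimal $K$-types with full multiplicity.
\end{enumerate}
\end{theorem}

\begin{definition}[{\cite[\S\S3, 5]{Afg}}]
The correspondence $M(\chi,\mu)\leftrightarrow M_0(\chi,\mu)$ between irreducible $(\fg,K)$-modules and irreducible $(\fg_0,K)$-modules is the \emph{MHA bijection}.
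\end{definition}

The tempered modules are those with $\chi$ imaginary. For them $I_P(\chi,\mu)$ is irreducible.

\section{Minimal $K$-types}

\subsection{Reduction to a Levi subgroup}

Fix one of the vectors $\lambda=\lambda(\varpi)$. Let $\fg=\fub\oplus\fl\oplus\fu$ be the decomposition by the sign of $\ad\lambda$. Put $\fqb=\fl\oplus\fub$ and $d=\dim\fu_\fk$. Let $L$ and $K_L$ be the centralizers of $\lambda$ in $G$ and $K$, and define $\Zo_L$ and $\rho_c^L$ for this pair. We write $\rho(\mathfrak v)$ for half the sum of the weights of $\mathfrak v$, and $Z^\sharp=Z\otimes\wedge^{\mathrm{top}}\fu$ for a module $Z$. The face of $\Zo$ on which $\la\lambda,\cdot\ra$ is largest is $\rho(\fu)+\Zo_L$.

\begin{definition}
A $K_L$-type $\kappa$ is \emph{$\lambda$-small} if its highest weights $\varpi_L$ satisfy
\[ \varpi_L+2\rho_c^L\in\lambda-\rho(\fu)+\Zo_L. \]
\end{definition}

With $\varpi=\varpi_L+2\rho(\fu_\fs)$, the condition reads
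\begin{equation}\label{eq:face}
 \varpi+2\rho_c=\lambda+y,\qquad y\in\rho(\fu)+\Zo_L.
\end{equation}
For dominant $\varpi$ this is equivalent to $\lambda(\varpi)=\lambda$.

\begin{lemma}\label{lem:convex}
Let $\kappa$ be a $K_L$-type and $\tau$ a $K$-type.
\begin{enumerate}
\item If $\kappa$ is $\lambda$-small, there is exactly one $K$-type $\sigma(\kappa)$ such that $\kappa^\sharp$ occurs in $H^d(\fub_\fk,\sigma(\kappa))$, and it occurs once. The map $\kappa\mapsto\sigma(\kappa)$ is a bijection onto the $K$-types having a highest weight $\varpi$ with $\lambda(\varpi)=\lambda$.
\item If $\kappa$ is $\lambda$-small and $\kappa^\sharp$ occurs in $H^a(\fub_\fk,\tau)\otimes\wedge^b\fu_\fs$, then either $\tau\prec\sigma(\kappa)$ or $(\tau,a,b)=(\sigma(\kappa),d,0)$.
\item Suppose that $\lambda\in\ft$ acts on $\kappa$ by $\la\lambda,\lambda-\rho(\fu)\ra$ and that $\hgt\tau\le|\lambda|$. If $H^a(\fub_\fk,\tau)$ and $\Sym^n\fu_\fs\otimes\kappa^\sharp$ share a $K_L$-type, then $n=0$, $a=d$, $\kappa$ is $\lambda$-small and $\tau=\sigma(\kappa)$.
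\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first check that the weight $\varpi$ in \eqref{eq:face} is dominant. Only the simple roots $\alpha$ in $\fu_\fk$ need attention. Write $\Zo=[-\frac12,\frac12]\alpha+\Zo'$, where $\Zo'$ is stable under $s_\alpha$. Then $y=\frac12\alpha+y'$, where $y'$ maximizes $\la\lambda,\cdot\ra$ on $\Zo'$. Comparing $y'$ with $s_\alpha y'$ gives $\la y',\alpha^\vee\ra\ge0$. So the integer $\la\varpi,\alpha^\vee\ra=\la\lambda+y,\alpha^\vee\ra-2$ is greater than $-1$.

The analogue of $T^+$ for $K_L$ is the stabilizer $T_L^+$ of $\lambda$ in $T^+$. Let $\kappa_0$ be the space of highest weight vectors of $\kappa\otimes\wedge^{\mathrm{top}}\fu_\fs$, and $\tau_0$ that of $\tau$. Since $H^d(\fub_\fk,\tau)\cong\tau^{\fu_\fk}\otimes\wedge^d\fu_\fk$, we have
\[ \Hom_{K_L}(\kappa^\sharp,H^d(\fub_\fk,\tau))=\Hom_{T^+_L}(\kappa_0,\tau_0)=\Hom_{T^+}(\Ind_{T_L^+}^{T^+}\kappa_0,\tau_0). \]
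The map $\varpi\mapsto\lambda(\varpi)$ is equivariant. So by Clifford theory induction is a bijection from the irreducible $T_L^+$-modules all of whose weights map to $\lambda$, to the irreducible $T^+$-modules with some weight mapping to $\lambda$. This proves (1).

By Kostant's theorem, the highest weights of $H^a(\fub_\fk,\tau)$ have the form
\begin{equation}\label{eq:kostant}
 w(\varpi'+\rho_c)-\rho_c+2\rho(\fu_\fk).
\end{equation}
Here $\varpi'$ is a highest weight of $\tau$, and $w$ is a shortest representative, of length $d-a$, of a coset of the Weyl group of $\fl_\fk$. The weight $\rho_c-w\rho_c$ is a sum of $d-a$ distinct roots of $\fu_\fk$.

(2) The weight $\varpi_L+2\rho(\fu)$ is the sum of a weight \eqref{eq:kostant} and a weight of $\wedge^b\fu_\fs$. Rearranging, we get
\[ w(\varpi'+2\rho_c)=\varpi+2\rho_c-C=\lambda+(y-C), \]
where $C$ is a weight of $\wedge^{d-a+b}\fu$. If $a=d$ and $b=0$, apply (1). Otherwise $\la\lambda,C\ra>0$.

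For every $v\in\rho(\fu)+\Zo_L$ we have $v-C\in\Zo$. In particular $y-C\in\Zo$. It is not the point nearest to $\lambda+y-C$, because $\la\lambda,y-C\ra<h(\lambda)$. Hence $\hgt\tau<|\lambda|$. For a vertex $v$ of the face we get $|v-C|\le|v|$, that is, $|C|^2\le2\la v,C\ra$. By convexity the same inequality holds for $y$. Therefore $|\tau|^2\le|\sigma(\kappa)|^2-2\la\lambda,C\ra<|\sigma(\kappa)|^2$.

(3) Pair \eqref{eq:kostant} with $\lambda$. Since $\la\lambda,\rho(\fu_\fk)\ra=\la\lambda,\rho_c\ra$ and $h(\lambda)=\la\lambda,\rho(\fu)\ra$, we obtain
\[ \la\lambda,\varpi'+2\rho_c\ra-h(\lambda)=|\lambda|^2+e+e'. \]
Here $e\ge0$ is an eigenvalue of $\lambda$ on $\Sym^n\fu_\fs$, and $e'=\la\lambda,(1-w)(\varpi'+\rho_c)\ra\ge0$. Taking $\xi=\lambda$ in \eqref{eq:dual} gives $e=e'=0$ and $\lambda(\varpi')=\lambda$. So $n=0$. Also $w$ fixes $\lambda$, since $\varpi'+\rho_c$ is regular, and hence $w=1$. Then $\varpi'-2\rho(\fu_\fs)$ is a highest weight of $\kappa$, which is therefore $\lambda$-small.
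\end{proof}

\subsection{Small $K_L$-types}

Let $V\ne0$ be a finite sum of $\lambda$-small types. Let $\fa$ be the complexification of a maximal abelian subspace of $\fl\cap\fs_\R$. Denote its centralizer and normalizer in $K_L$ by $M_L$ and $N_L$, and the Lie algebra of $M_L$ by $\fm$. Let $\Sigma$ be the restricted root system and $W=N_L/M_L$ its Weyl group. For an indivisible root $\beta$, let $\fl^\beta$ be the centralizer of $\ker\beta$ in $\fl$, and let $\fg^\beta=[\fl^\beta,\fl^\beta]$. Let $K^\beta$ be the connected group with Lie algebra $\fg^\beta_\fk$, and choose $n_\beta\in K^\beta$ representing $s_\beta$.

\begin{lemma}\label{lem:fine}
The algebra $\fm$ is abelian and acts on $V$ by the character $\lambda-\rho(\fu)$ of $\fl$. Each $\fg^\beta_\R$ is $\mathfrak{sl}(2,\R)$, $\mathfrak{sl}(2,\C)$ or $\mathfrak{su}(2,1)$. In the last two cases $K^\beta$ acts trivially on $V$. In the first case it acts with weights in $\{0,\pm1\}$, where the weights of $\fg^\beta_\fs$ are $\pm2$.
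\end{lemma}

\begin{proof}
By definition of smallness, the center of $\fl$ meets $\fk$ in a subalgebra acting by $\lambda-\rho(\fu)$. Let $\xi\in i\fk_\R\cap[\fl,\fl]$. Conjugating $\xi$ into the dominant chamber, we see that its eigenvalues on $V$ are at most
\[ b(\xi)=\tfrac14\big(\tr_{\fl_\fs}|\ad\xi|-\tr_{\fl_\fk}|\ad\xi|\big)=-\tfrac14\tr_\fl\big(\theta\,|\ad\xi|\big). \]
The same bound holds for $-\xi$. If $\xi$ lies in the centralizer of a subspace of $\fa$, the trace may be taken on that centralizer, because $\theta$ exchanges the two opposite nilradicals.

For $\xi\in\fm$ this gives $b(\xi)=-\frac14\tr_\fm|\ad\xi|\le0$. So $b(\xi)=0$, and $\xi$ acts by zero on $V$ and on $\fm$. Thus $\fm$ is abelian and $L_\R$ is quasisplit, which gives the list of the $\fg^\beta_\R$.

For $\mathfrak{sl}(2,\R)$, the element with eigenvalues $\pm2$ on $\fg^\beta_\fs$ has $b=1$. For $\mathfrak{sl}(2,\C)$ we have $\fg^\beta_\fs\cong\fg^\beta_\fk$, so $b=0$. For $\mathfrak{su}(2,1)$ we have $b(\operatorname{diag}(1,-1,0))=0$. So $\mathfrak{su}(2)$ acts trivially, and together with $\fm\cap\fg^\beta$ it spans $\fg^\beta_\fk$.
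\end{proof}

Thus $\fh=\fm\oplus\fa$ is a Cartan subalgebra and $M_L$ is abelian. The lemma says that $\lambda$-small types are \emph{fine} in the sense of \cite[\S4.3]{V81}. The restriction of a fine type to $M_L$ is multiplicity free (\cite[Theorem 4.3.16]{V81}).

\begin{proposition}\label{prop:restriction}
Restriction of polynomial maps from $\fl_\fs$ to $\fa$ is an isomorphism
\[ (\Sym\fl_\fs\otimes\End V)^{K_L}\xrightarrow{\ \sim\ }(\Sym\fa\otimes\End V)^{N_L}. \]
\end{proposition}

\begin{proof}
The map is injective because $K_L\cdot\fa$ is dense. Let $f$ lie in the target.

For each $\beta$, the map $f$ extends to a $K^\beta$-equivariant polynomial $f^\beta$ on $\fl^\beta_\fs$. Indeed, if $K^\beta$ acts trivially on $V$, then $f$ is even in the coordinate $\beta$, and $\beta^2$ extends to an invariant quadratic form. In the case of $\mathfrak{sl}(2,\R)$, consider the entries of $f$ between two weight spaces. They are even in $\beta$ if the weights are equal, odd if the weights are $1$ and $-1$, and zero otherwise. An odd entry is $\beta$ times an even one, and $\beta$ extends to a linear form of either weight $\pm2$.

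The regular semisimple set of $\fl_\fs$ is $K_L\times_{N_L}\fa^{\mathrm{reg}}$, so $f$ extends to an equivariant map $\tilde f$ on it. Suppose that $\tilde f$ has poles. They form a $K_L$-stable divisor. The quotient map $\fl_\fs\to\fa/W$ is flat (\cite{KR}), so this divisor maps onto a divisor in the discriminant. Hence it contains a point $x\in\fa$ that lies on exactly one root hyperplane $\ker\beta$. The action map $K_L\times\fl^\beta_\fs\to\fl_\fs$ is smooth at $(1,x)$. The pullback of $\tilde f$ is $(k,z)\mapsto k\cdot f^\beta(z)$, since the two agree on a dense set. So $\tilde f$ is regular at $x$, a contradiction.
\end{proof}

In degree zero the proposition gives $\End_{K_L}V=\End_{N_L}V$. So the $\lambda$-small types stay irreducible and pairwise inequivalent on $N_L$. Each of them restricts on $M_L$ to a single $W$-orbit of characters.

\begin{definition}
Fix a character $\delta$ of $M_L$ that occurs in a $\lambda$-small type. The \emph{packet} $\gamma$ of $(\lambda,\delta)$ is the set of all $\sigma(\kappa)$, where $\kappa$ is $\lambda$-small and contains $\delta$. Let $V_\gamma^L$ be the sum of these $\kappa$, and $V_\gamma$ the sum of the $\sigma(\kappa)$. Put $\hgt\gamma=|\lambda|$ and
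\[ E_\gamma=(\Sym\fa\otimes\End V^L_\gamma)^{N_L}. \]
\end{definition}

By Lemma \ref{lem:convex}(1) the packets partition the $K$-types. Let $W_\delta$ be the stabilizer of $\delta$ in $W$. In each of the three rank one types, $\exp(\pi i\beta^\vee)$ lies in $K^\beta\cap M_L$ and has square $1$. Call $\beta$ \emph{good} if $\delta(\exp\pi i\beta^\vee)=1$, and let $W^0$ be generated by the reflections in good roots. The next statement is essentially contained in \cite[\S4.3]{V81}, and we include a proof.

\begin{proposition}\label{prop:E}
The group $W^0$ is normal in $W_\delta$, the quotient $R$ is abelian, and $E_\gamma\cong\Sym(\fa)^{W^0}\rtimes R$. All $K$-types in $\gamma$ have the same norm.
\end{proposition}

\begin{proof}
Let $N_\delta\subset N_L$ be the preimage of $W_\delta$, and let $U$ be the $\delta$-eigenspace of $V^L_\gamma$. Then $E_\gamma=(\Sym\fa\otimes\End U)^{N_\delta}$. The space $U$ is a sum of distinct characters of $N_\delta$, one for each $\kappa$. If $\beta$ is good, Lemma \ref{lem:fine} shows that $K^\beta$ acts trivially on $U$. So $W^0\subset W_\delta$, and these characters agree on the preimage of $W^0$.

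Let $\omega\in\fa\cap[\fl,\fl]$ be integral on $\Sigma$. Conjugation by $\exp(\pi i\omega)$ commutes with $\theta$, fixes $M_L$ pointwise, and preserves $K_L=K_L^0M_L$. It therefore permutes the types $\kappa$, preserving their norms. It multiplies the corresponding characters of $N_\delta$ by
\[ \psi_\omega(w)=\delta\big(\exp\pi i(w^{-1}\omega-\omega)\big). \]
Choose a real weight $x$ in the span of $\Sigma$ such that $\delta(\exp\pi iq)=e^{2\pi i\la x,q\ra}$ for all $q$ in the lattice spanned by the $\beta^\vee$. Then $\psi_\omega(w)=e^{2\pi i\la wx-x,\omega\ra}$. So the common kernel of the $\psi_\omega$ consists of the $w\in W_\delta$ with $wx-x\in\ZZ\Sigma$. The stabilizer of $x$ in the affine Weyl group $W\ltimes\ZZ\Sigma$ is generated by reflections, and $\la x,\beta^\vee\ra\in\ZZ$ exactly when $\beta$ is good. So the common kernel is $W^0$.

Hence $R$ is abelian, the $\psi_\omega$ are all its characters, and $U$ is a twist of the regular representation of $R$ by a character of $N_\delta$. This gives
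\[ E_\gamma=(\Sym(\fa)^{W^0}\otimes\End\C[R])^R\cong\Sym(\fa)^{W^0}\rtimes R. \]
It also shows that the conjugations act transitively on the types $\kappa$. The last claim then follows from \eqref{eq:face}.
\end{proof}

In particular $E_\gamma$ is noetherian of finite global dimension. Its simple modules are finite-dimensional and have central characters $\nu\in\fa^*/W_\delta$.

\section{Deformation of Harish-Chandra modules}

\subsection{Cohomological induction in families}

Let $\fg_t=\fk[t]\oplus t\fs[t]\subset\fg[t]$, and define $\fl_t$, $\fqb_t$, $\fub_t$ in the same way. Enveloping algebras are taken over $\C[t]$. They are graded, with $t$ and $t\fs$ in degree one. For a $(\fg_t,K)$-module $\F$ and $c\in\C$, write $\F_c=\F/(t-c)\F$. This is a module for $(\fg_c,K)$, where $\fg_c=\fg$ if $c\ne0$. We say that $\F$ is \emph{admissible} if it is finitely generated and each $\Hom_K(\tau,\F)$ is free of finite rank over $\C[t]$.

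The module $\PP(\sigma)=\U\fg_t\otimes_{\U\fk}\sigma$ is projective and represents $\Hom_K(\sigma,-)$. We write $\PP^L(\kappa)$ for its analogue for $(\fl_t,K_L)$.

Let $\Pi$ be the Bernstein functor from $(\fg_t,K_L)$-modules to $(\fg_t,K)$-modules, and let $\Pi_j$ be its left derived functors. For an $(\fl_t,K_L)$-module $Z$ put
\[ \LL_jZ=\Pi_j\big(\U\fg_t\otimes_{\U\fqb_t}Z^\sharp\big). \]
We need three standard properties (\cite[Chapters II and V]{KV}). Their proofs are linear over the ground ring and rely on the Poincar\'e-Birkhoff-Witt theorem, so they apply over $\C[t]$.
\begin{enumerate}
\item[(I1)] The functor $\Pi$ is left adjoint to the exact functor $X\mapsto\widehat X$, where $\widehat X$ is the $K_L$-finite part of the product of the $K$-isotypic components $X_\tau$. Hence there is a spectral sequence
\[ \Ext^p_{\fg_t,K}(\LL_jZ,X)\Longrightarrow\Ext^{p+j}_{\fqb_t,K_L}(Z^\sharp,\widehat X). \]
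\item[(I2)] As a $K$-module, $\Pi_jY$ is the corresponding derived functor of the underlying $(\fk,K_L)$-module. It commutes with direct limits, and $\Hom_K(\Pi_jY,\tau)=\Ext^j_{\fk,K_L}(Y,\tau)$.
\item[(I3)] If $Z$ is killed by $t-c$ with $c\ne0$ and has infinitesimal character $\zeta$, then $\LL_jZ$ has infinitesimal character $\zeta+\rho(\fu)$.
\end{enumerate}

\subsection{A Harish-Chandra isomorphism}

Let $V$ again be a finite sum of $\lambda$-small types. Choose an Iwasawa decomposition $\fl=\fn\oplus\fa\oplus\fl_\fk$. Then
\[ \PP^L(V)/(t\fn)\PP^L(V)=\Sym(t\fa)[t]\otimes V. \]
Identify $tH\in t\fa$ with the function $\nu(H)+t\rho(\fn)(H)$ of $(\nu,t)\in\fa^*\times\C$. The action of endomorphisms on this quotient gives a homomorphism of graded algebras
\[ \Phi:\End\PP^L(V)\longrightarrow(\Sym\fa\otimes\End V)^{M_L}[t]. \]

\begin{proposition}\label{prop:HC}
The map $\Phi$ is an isomorphism onto $(\Sym\fa\otimes\End V)^{N_L}[t]$. For every $K_L$-type $\tau$, the space $\Hom_{K_L}(\tau,\PP^L(V^L_\gamma))$ is a projective $E_\gamma[t]$-module.
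\end{proposition}

\begin{proof}
We first show that the image is fixed by $n_\beta$ for each simple root $\beta$. By homogeneity we may set $t=1$. Taking coinvariants in two stages shows that $\Phi$ factors through the analogous map for $\fl^\beta$, up to a shift of the coordinates in $\ker\beta$. So we may replace $\fl$ by $\fg^\beta$.

If $K^\beta$ acts trivially on $V$, the claim is Harish-Chandra's theorem on invariant differential operators. In the case of $\mathfrak{sl}(2,\R)$, the Casimir element gives an even polynomial in $\nu$. Over the polynomials in this element, the homomorphisms between summands of $\PP^L(V)$ are generated by identities and by root vectors $X_\pm\in\fg^\beta_\fs$ applied to vectors of weight $m=\mp1$. In a standard basis, $X_\pm\equiv\frac12(H\pm H_c)$ modulo $\fn$, where $H=\beta^\vee$ and $H_c\in\fk$ acts by the weight. So $X_\pm$ gives $\frac12(\nu+1\pm m)=\frac12\nu$. This is odd, as required, because $n_\beta$ acts by $-1$ on linear maps between the weights $1$ and $-1$.

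Thus $\Phi$ takes values in the $N_L$-invariants. Modulo $t$ it is the isomorphism of Proposition \ref{prop:restriction}. Both sides are nonnegatively graded and have no $t$-torsion, so $\Phi$ is bijective.

Put $A=\Sym(\fa)^{W^0}$, which is a polynomial ring, and $Y=\Hom_{K_L}(\tau,\PP^L(V_\gamma^L))$. By \cite{KR}, $Y/tY$ is free of finite rank over $(\Sym\fl_\fs)^{K_L}=\Sym(\fa)^W$. So it is a graded maximal Cohen-Macaulay $A$-module, hence free over $A$. Since $Y$ is graded without $t$-torsion, it is free over $A[t]$. Averaging over $R$ shows that it is projective over $A[t]\rtimes R$.
\end{proof}

\subsection{Universal standard modules}

\begin{definition}
The \emph{universal standard module} $\Delta(\sigma)$ is the quotient of $\PP(\sigma)$ by the submodule generated by all $K$-types $\tau\prec\sigma$. For a packet $\gamma$ put $\Delta_\gamma=\bigoplus_{\sigma\in\gamma}\Delta(\sigma)$.
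\end{definition}

Let $\mathcal C(\sigma)$ be the category of $(\fg_t,K)$-modules without $K$-types $\tau\prec\sigma$. On this category $\Delta(\sigma)$ represents $\Hom_K(\sigma,-)$.

\begin{theorem}\label{thm:structure}
Let $\gamma$ be a packet and $\sigma\in\gamma$.
\begin{enumerate}
\item Every $K$-type of $\Delta_\gamma$ either lies in $\gamma$ or has height greater than $\hgt\gamma$.
\item We have $\Ext^p(\Delta(\sigma),X)=0$ for $p>0$ and $X\in\mathcal C(\sigma)$.
\item There is an isomorphism of graded algebras $\End\Delta_\gamma\cong E_\gamma[t]$.
\item Each $\Hom_K(\tau,\Delta_\gamma)$ is a finitely generated projective $E_\gamma[t]$-module.
\item For every right $E_\gamma[t]$-module $N$ we have $N\otimes_{E_\gamma[t]}\Delta_\gamma\cong\LL_d(N\otimes_{E_\gamma[t]}\PP^L(V_\gamma^L))$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: $K$-types.} Let $Z$ be an $(\fl_t,K_L)$-module on which $\lambda$ acts by $\la\lambda,\lambda-\rho(\fu)\ra$. The module $\U\fg_t\otimes_{\U\fqb_t}Z^\sharp$ has an increasing filtration by $(\fk,K_L)$-submodules with quotients
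\[ \U\fk\otimes_{\U\fqb_\fk}(\Sym^n\fu_\fs\otimes Z^\sharp),\qquad n\ge0. \]
Refine it so that the quotients are induced from $K_L$-modules $Y\subset\Sym^n\fu_\fs\otimes Z^\sharp$ on which $\fub_\fk$ acts trivially. For these,
\[ \Ext^j_{\fk,K_L}(\U\fk\otimes_{\U\fqb_\fk}Y,\tau)=\Hom_{K_L}(Y,H^j(\fub_\fk,\tau)). \]
By (I2) we get $\LL_jZ=0$ for $j>d$. By Lemma \ref{lem:convex}(3), a $K$-type of height at most $|\lambda|$ can come only from $n=0$ and $j=d$, and it has the form $\sigma(\kappa)$. By Lemma \ref{lem:convex}(1) there are isomorphisms, natural in $Z$,
\begin{equation}\label{eq:bottom}
 \Hom_K(\sigma(\kappa),\LL_dZ)\cong\Hom_{K_L}(\kappa,Z).
\end{equation}

\emph{Step 2: extensions.} Let $\sigma=\sigma(\kappa)$, $Z=\PP^L(\kappa)$ and $X\in\mathcal C(\sigma)$. The $(\fqb_t,K_L)$-module $Z^\sharp$ has the projective Koszul resolution $\U\fqb_t\otimes_{\U\fl_\fk}(\wedge^\bullet\fub\otimes\kappa^\sharp)$. So the abutment in (I1) is the cohomology of the complex $\Hom_{K_L}(\kappa^\sharp,\wedge^\bullet\fub^*\otimes\widehat X)$ of $\fub_t$-cochains.

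Give this complex the Hochschild-Serre filtration of the subalgebra $\fub_\fk$, refined by the eigenvalues of $\lambda$ on $\wedge^b\fub_\fs^*$. The filtration is finite, and the graded pieces have cohomology
\[ \prod_\tau\Hom_{K_L}\big(\kappa^\sharp,H^a(\fub_\fk,X_\tau)\otimes\wedge^b\fu_\fs\big) \]
in degree $a+b$. By Lemma \ref{lem:convex}(2), only $(\tau,a,b)=(\sigma,d,0)$ contributes. So the abutment is $\Hom_K(\sigma,X)$, in degree $d$ alone.

Let $j$ be least with $\LL_jZ\ne0$. By Step 1 we may take $X=\LL_jZ$. The identity of $X$ survives in the spectral sequence, so $j=d$. Thus $\LL_jZ=0$ for $j\ne d$. The spectral sequence now shows that $\Ext^p(\LL_dZ,X)=0$ for $p>0$, and that $\LL_dZ$ represents $\Hom_K(\sigma,-)$ on $\mathcal C(\sigma)$. Hence $\LL_d\PP^L(\kappa)\cong\Delta(\sigma)$, which proves (2).

If a $\lambda$-small type $\kappa'$ occurs in $\PP^L(\kappa)$, then $\kappa$ and $\kappa'$ share a character of $M_L$, by Proposition \ref{prop:HC}. Together with Step 1 this proves (1).

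\emph{Step 3: endomorphisms.} Let $\iota:\sigma\to\LL_d\PP^L(\kappa)$ correspond under \eqref{eq:bottom} to the generator of $\PP^L(\kappa)$. Let $\iota'$ be a universal map, as found in Step 2. By naturality of \eqref{eq:bottom}, we have $\iota'=\LL_d(e)\circ\iota$ for some $e\in\End\PP^L(\kappa)$. The image of $\iota'$ generates, so $\LL_d(e)$ is onto. By \eqref{eq:bottom} again, multiplication by $e$ is onto on $\End\PP^L(\kappa)$. This ring is $\Sym(\fa)^{W_\delta}[t]$, so $e$ is a unit and $\iota$ is universal too.

It follows from \eqref{eq:bottom} that the functor $\LL_d$ induces an isomorphism $\End\PP^L(V_\gamma^L)\to\End\Delta_\gamma$. It is graded, because $\LL_d$ preserves gradings and $\iota$ has degree zero. Proposition \ref{prop:HC} now gives (3).

\emph{Step 4: projectivity.} Write $\PP^L=\PP^L(V_\gamma^L)$, and let $F_\bullet\to N$ be a free resolution. By Proposition \ref{prop:HC}, $F_\bullet\otimes\PP^L$ is a resolution of $N\otimes\PP^L$. Its terms are killed by $\LL_j$ for $j\ne d$. Hence
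\[ \Tor_i^{E_\gamma[t]}(N,\Delta_\gamma)=\LL_{d+i}(N\otimes\PP^L). \]
The case $i=0$ is (5). For $i>0$ the right side vanishes by Step 1, so $\Delta_\gamma$ is flat.

Modulo $t$, the space $\Hom_K(\tau,\Delta_\gamma)$ is a quotient of $\Hom_K(\tau,\Sym\fs\otimes V_\gamma)$. It is therefore finite over $(\Sym\fs)^K$, which acts through $\End(\Delta_\gamma/t\Delta_\gamma)=E_\gamma$. By the graded Nakayama lemma, $\Hom_K(\tau,\Delta_\gamma)$ is finitely generated over $E_\gamma[t]$. Being flat, it is projective.
\end{proof}

If $X$ has no $K$-type of height less than $\hgt\gamma$, then $\Hom_K(V_\gamma,X)=\Hom(\Delta_\gamma,X)$ is a right $E_\gamma[t]$-module. Note that $\Hom_K(V_\gamma,N\otimes_{E_\gamma[t]}\Delta_\gamma)=N$.

\subsection{Derived categories}

Let $D_c$ be the bounded derived category of finitely generated $(\fg_c,K)$-modules. Write $\Delta_{\gamma,c}$ for the fiber of $\Delta_\gamma$ at $c$.

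\begin{theorem}\label{thm:derived}
For every $c\in\C$, the functors $N\mapsto N\otimes_{E_\gamma}\Delta_{\gamma,c}$ are fully faithful embeddings $D^b(E_\gamma)\to D_c$. Their images generate $D_c$ as a thick subcategory. There are no nonzero morphisms from the image for $\gamma$ to the image for $\gamma'$ if $\gamma\ne\gamma'$ and $\hgt\gamma\le\hgt\gamma'$.

Let $\Lambda$ be a finite union of packets that contains $\tau$ whenever $\tau\prec\sigma\in\Lambda$. Then the images for $\gamma\subset\Lambda$ form a semiorthogonal decomposition of the category of perfect modules over $H_c(\Lambda)=\End\bigoplus_{\sigma\in\Lambda}\PP(\sigma)_c$.
\end{theorem}

\begin{proof}
Since $\Delta_\gamma$ is flat over $\C[t]$, Theorem \ref{thm:structure} passes to the fibers. Resolving $N$ by projectives gives
\[ \operatorname{RHom}(N\otimes\Delta_{\gamma,c},X)=\operatorname{RHom}_{E_\gamma}(N,\Hom_K(V_\gamma,X)) \]
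whenever $X$ has no $K$-type of height less than $\hgt\gamma$. This proves full faithfulness and orthogonality.

Let $Y$ be the kernel of $\PP(\sigma)_c\to\Delta(\sigma)_c$. Then $\Ext^p(Y,X)=0$ for all $p\ge0$ and all $(\fg_c,K)$-modules $X$ in $\mathcal C(\sigma)$. Taking for $X$ the largest quotient of $Y$ in $\mathcal C(\sigma)$, we see that $Y$ is generated by $K$-types $\tau\prec\sigma$. So $Y$ is a quotient of a finite sum of modules $\PP(\tau)_c$ with $\tau\prec\sigma$. The new kernel has the same vanishing property, and we repeat. The global dimension is at most $\dim\fs$, by the relative Koszul resolution, so some kernel is a direct summand of such a sum.

By induction on the height, the $\PP(\sigma)_c$ and the $\Delta(\sigma)_c$ with $\sigma\in\Lambda$ generate the same thick subcategory. The remaining claims follow.
\end{proof}

One may take for $\Lambda$ all $K$-types of height, or of norm, at most a given number. Up to passing to the opposite algebra, $H_c(\Lambda)$ is Morita equivalent to the corner of the Hecke algebra cut out by $\Lambda$. Additive invariants turn semiorthogonal decompositions into direct sums (\cite{Tabuada}), so we obtain the following.

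\begin{corollary}
The algebras $H_1(\Lambda)$ and $H_0(\Lambda)$ have the same algebraic $K$-theory, Hochschild homology and cyclic homology, namely those of $\prod_{\gamma\subset\Lambda}E_\gamma$.
\end{corollary}

The way in which the components are glued does depend on $c$.

\begin{proposition}\label{prop:sharp}
If $[\fs,\fs]\ne0$, there is no $\C$-linear triangulated equivalence $D_0\to D_1$.
\end{proposition}

\begin{proof}
Regard each $K$-type as a $(\fg_0,K)$-module on which $\fs$ acts by zero. Infinitely many $K$-types $\tau$ occur in tensor powers of $\fs$. They are all linked by extensions, since $\Ext^1(\tau,\tau')\ne0$ for $\tau'\subset\fs\otimes\tau$. Each has endomorphism ring $\C$, and $\operatorname{RHom}(Y,\tau)$ is finite-dimensional for every $Y\in D_0$.

Their images under an equivalence would therefore have cohomology of finite length, all with the same infinitesimal character. So their classes would span a group of finite rank. But their Euler pairings with the objects $\PP(\sigma)_0$ show that these classes are linearly independent.
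\end{proof}

\subsection{The family of an irreducible module}

For a simple right $E_\gamma$-module $S$ put
\[ \M(S)=S\otimes_{E_\gamma}\Delta_\gamma. \]
It is admissible by Theorem \ref{thm:structure}(4). It is generated by its $K$-types in $\gamma$, and $\Hom_K(V_\gamma,\M(S))=S[t]$. A proper submodule of $\M(S)_c$ contains no $K$-type from $\gamma$, because $S$ is simple. So $\M(S)_c$ has a unique irreducible quotient $J_c(S)$.

\begin{lemma}\label{lem:simple}
For each $c$, the map $(\gamma,S)\mapsto J_c(S)$ is a bijection onto the irreducible $(\fg_c,K)$-modules. If $S$ has central character $\nu$ and $c\ne0$, then $\M(S)_c$ has infinitesimal character $\lambda+\nu/c$.
\end{lemma}

\begin{proof}
Let $X$ be irreducible, and let $\gamma$ contain a $K$-type of $X$ of least height. The module $\Delta_{\gamma,c}$ is projective among the modules without $K$-types of smaller height. So $S=\Hom(\Delta_{\gamma,c},X)$ is simple, and $X=J_c(S)$. Theorem \ref{thm:structure}(1) shows that $X$ determines $\gamma$, and then $S$.

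By Lemma \ref{lem:fine} and the definition of $\Phi$, the module $S\otimes\PP^L(V_\gamma^L)_c$ has infinitesimal character $\lambda-\rho(\fu)+\nu/c$. Now apply Theorem \ref{thm:structure}(5) and (I3).
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\eta,\chi$ be weights of a Cartan subalgebra, with $\eta$ real. For $c$ outside a countable set the following holds. If $S$ is a simple $E_\gamma$-module and $J_c(S)$ has infinitesimal character $\eta+\chi/c$, then $\hgt\gamma\le|\eta|$. In case of equality, the central character of $S$ lies in a finite set that does not depend on $c$.

In particular, each $\M(S)_c$ is irreducible for all but countably many $c$.
\end{lemma}

\begin{proof}
Conjugate $\eta$ and $\chi$ to the Cartan subalgebra $\fh=\fm\oplus\fa$ of $\gamma$. Then $\lambda+\nu/c=w\eta+w\chi/c$ for some $w$ in the Weyl group of $(\fg,\fh)$. Let $p$ be the orthogonal projection to $\fm^*$, so that $\lambda=p(w\eta)+p(w\chi)/c$. Each of the countably many pairs $(\gamma,w)$ with $p(w\chi)\ne0$ allows at most one value of $c$, and we discard these values. Then $\lambda=p(w\eta)$, so $|\lambda|\le|\eta|$. Equality forces $w\eta=\lambda$ and $\nu=w\chi$.

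For the last claim take $(\eta,\chi)=(\lambda,\nu)$. An irreducible subquotient of the maximal submodule of $\M(S)_c$ would belong to a packet of height greater than $|\lambda|$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\F$ be a $(\fg_t,K)$-module such that each $\Hom_K(\tau,\F)$ is free of finite rank, and is zero for $\hgt\tau<\hgt\gamma$. Suppose that $\F_c$ has infinitesimal character $\eta+\chi/c$ for $c\ne0$, where $\eta$ is real and $|\eta|=\hgt\gamma$. If $S=\Hom_K(V_\gamma,\F_{c_0})$ is simple for one value $c_0$, then the $K$-types in $\gamma$ generate a submodule of $\F$ isomorphic to $\M(S)$.
\end{lemma}

\begin{proof}
Put $N=\Hom_K(V_\gamma,\F)$. By Burnside's theorem the map $E_\gamma[t]\to\End_{\C[t]}N$ is onto at $c_0$, hence at all but finitely many $c$. So the center of $E_\gamma$ acts on $N$ by a character $\nu(t)$ that is polynomial in $t$. For these $c$, the module $J_c(N_c)$ is a subquotient of $\F_c$. By Lemma \ref{lem:generic}, $\nu(c)$ takes finitely many values outside a countable set. So $\nu$ is constant.

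Thus $E_\gamma$ acts on $N$ through a finite-dimensional quotient. Since $N\otimes\C(t)$ is absolutely simple, it acts through $\End S'$ for a single simple module $S'$, and $N\cong S'[t]$. Evaluating at $c_0$ gives $S'=S$.

We obtain a map $\M(S)\to\F$ that is bijective on the $K$-types in $\gamma$. Its kernel $Y$ is saturated, so $Y_c$ is a proper submodule of $\M(S)_c$. For a suitable $c$ this forces $Y_c=0$, by Lemma \ref{lem:generic}. Hence $Y=0$.
\end{proof}

It remains to describe the expected special fiber. Let $\gr V(\mu)$ be the graded module of $V(\mu)$ for the filtration $\U_n(\fl^\chi)\cdot\mu$. It is a $K^\chi$-equivariant coherent sheaf on $(\fl^\chi_\fs)^*$. Translate it by $\chi$, induce it to $K\times_{K^\chi}(\fl^\chi_\fs)^*$, and push it forward to $\fs^*$. The sections form a $(\fg_0,K)$-module $I_0(\chi,\mu)$, equal to $\Ind_{K^\chi}^K\gr V(\mu)$ as a $K$-module. We can now prove the main result.

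\begin{theorem}\label{thm:main}
Let $\pi=M(\chi,\mu)$ be any irreducible $(\fg,K)$-module. There is an admissible $(\fg_t,K)$-module $\M(\pi)$, generated by its minimal $K$-types, with the following properties.
\begin{enumerate}
\item For every $c\ne0$, the fiber $\M(\pi)_c$ is the Langlands standard module with irreducible quotient $M(\chi/c,\mu)$. It is irreducible for all but countably many $c$. If $\pi$ is tempered, then $\M(\pi)_1=\pi$.
\item The fiber $\M(\pi)_0$ is $I_0(\chi,\mu)$. It has a unique irreducible quotient, which is the MHA partner $M_0(\chi,\mu)$ of $\pi$.
\item Let $\F$ be a $(\fg_t,K)$-module such that each $\Hom_K(\tau,\F)$ is free of finite rank. Suppose that $\pi$ is a subquotient of $\F_1$, and that the two have the same multiplicities at all $K$-types of height at most $\hgt\mu$. Suppose also that $\F_c$ has infinitesimal character $\eta'+\chi'/c$ for $c\ne0$, with $\eta'$ real of length $\hgt\mu$. Then the minimal $K$-types of $\pi$ generate a submodule of $\F$ isomorphic to $\M(\pi)$.
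\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=\hgt\mu$ and choose a parabolic subgroup $P$. In the compact picture, $X\in\fs$ acts on $I_P(\chi/c,\mu)=\Ind_{K^\chi}^KV(\mu)$ by $A(X)+c^{-1}m_X$, where $A(X)$ does not depend on $c$. Letting $tX$ act by $tA(X)+m_X$, we get a $(\fg_t,K)$-module
\[ \F^P=\big(\Ind_{K^\chi}^KV(\mu)\big)[t]. \]
Its fiber at $c\ne0$ has infinitesimal character $\eta+\chi/c$, with $|\eta|=r$. Its fiber at $0$ is the direct sum of the modules $M_0(\chi,\mu')$, where $\mu'$ runs over the $K^\chi$-types of $V(\mu)$ with multiplicities.

For $\mu'\ne\mu$, all $K$-types of $M_0(\chi,\mu')$ have height at least $\hgt\mu'>r$. This follows from Theorem \ref{thm:vogan}(1), and from Theorem \ref{thm:vogan}(2) applied to $\mu'$. So the $K$-types of height $r$ in $\F^P_0$ all lie in the summand $M_0(\chi,\mu)$. By Lemma \ref{lem:simple}, we have $M_0(\chi,\mu)=J_0(S)$, where $S=\Hom_K(V_\gamma,\F^P_0)$ and $\gamma$ is a packet of height $r$. The pair $(\gamma,S)$ does not depend on $P$. We define $\M(\pi)=\M(S)$.

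(1) Lemma \ref{lem:rigid} gives an embedding $\M(S)\to\F^P$ that is bijective on the $K$-types of height $r$. So the $K$-multiplicities of $\M(S)$ are at most those of $\F^P$. Given $c\ne0$, choose $P$ so that $\operatorname{Re}(\chi/c)$ is weakly dominant. By Theorem \ref{thm:vogan}(3), $\F^P_c$ is generated by its $K$-types of height $r$. So $\M(S)_c\to\F^P_c$ is onto, and it is bijective by the inequality of multiplicities. Together with Lemma \ref{lem:generic}, this proves (1).

(2) Only the isomorphism with $I_0(\chi,\mu)$ is still to be proved. First let $\chi=0$. Then $\fs$ kills $J_0(S)$, so $S$ is a graded module concentrated in degree zero. Hence $\M(S)$ is graded, has no $t$-torsion, and is generated by $\mu$ in degree zero. By (1) it is the Rees module of the filtered module $V(\mu)$. So $\M(S)_0=\gr V(\mu)$. This module is killed by the invariants of positive degree in $\Sym\fs$, since they act through central elements of $E_\gamma$ of positive degree.

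For general $\chi$, apply this to $L^\chi$. It shows that $\gr V(\mu)$ is a sheaf on the scheme-theoretic null cone $\mathcal N$ of $(\fl^\chi_\fs)^*$, with unique irreducible quotient $\mu$. By Luna's slice theorem (\cite{Luna}), $K\times_{K^\chi}(\chi+\mathcal N)$ maps isomorphically onto the fiber of $\fs^*\to\fs^*/\!\!/K$ through $\chi$. So $I_0(\chi,\mu)$ is finitely generated, and its submodules correspond to those of $\gr V(\mu)$. Its unique irreducible quotient is therefore $M_0(\chi,\mu)$.

As a $K$-module $I_0(\chi,\mu)$ agrees with $\F^P_0$, so $\Hom_K(V_\gamma,I_0(\chi,\mu))=S$. The resulting map $\M(S)_0\to I_0(\chi,\mu)$ does not land in the maximal submodule, so it is onto. By (1) the two sides have the same $K$-multiplicities, so it is bijective.

(3) By (1) we have $\pi=J_1(S)$. The hypotheses give $\Hom_K(V_\gamma,\F_1)=S$, and Lemma \ref{lem:rigid} applies.
\end{proof}

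The family $\M(\pi)$ itself satisfies the hypotheses of (3), which therefore characterizes it. In the next statement we use the notation of \cite{Yu}.

\begin{corollary}\label{cor:yu}
Let $\pi=\Gamma(X,\mathcal I(\lambda,Q,\phi))$ be irreducible and tempered, with $\lambda_-$ imaginary. In Yu's family $M(\lambda_t,Q,\phi)$, the minimal $K$-types of $\pi$ generate a submodule isomorphic to $\M(\pi)$. This submodule is thus admissible and independent of $(\lambda,Q,\phi)$.
\end{corollary}

\begin{proof}
The family lies in $\F=\Gamma(X,i_\sharp\phi)$. The sheaf $i_\sharp\phi$ is flat over $\C[t]$, with fiber $\mathcal I(\lambda,Q,\phi)$ at $t=1$, so $\F_1\subset\pi$. It is filtered by the order of transversal derivatives, with quotients $i_*\mathcal E_k[t]$ for homogeneous vector bundles $\mathcal E_k$ on $Q$. So $\Hom_K(\tau,\F)$ is an increasing union of saturated free submodules, whose ranks are bounded by the multiplicity of $\tau$ in $\pi$. It is therefore free of finite rank.

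The minimal $K$-types of $\pi$ lie in the lowest step of the filtration and in $M(\lambda_t,Q,\phi)$, by its construction in \cite{Yu}. Hence $\F_1=\pi$. The infinitesimal character of $\F_c$ is $\lambda_++\lambda_-/c$. Here $\lambda_+$ is the real part of the infinitesimal character of $\pi$, so it has length $\hgt\mu$. Now apply Theorem \ref{thm:main}(3).
\end{proof}

\begin{corollary}\label{cor:hecke}
Let $\ell$ be either the height or the norm. For $\ell(\sigma)=r$, let $\overline\PP(\sigma)$ be the quotient of $\PP(\sigma)$ by the submodule generated by all $K$-types with $\ell<r$. Then
\[ \End\bigoplus_{\ell(\sigma)=r}\overline\PP(\sigma)^{\oplus\dim\sigma}\cong B[t], \]
where $B$ is Morita equivalent to the product of the $E_\gamma$ with $\ell(\gamma)=r$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:structure}(4), every $K$-type of $\Delta_\gamma$ occurs in some $\M(S)$. By Theorems \ref{thm:main}(1) and \ref{thm:vogan}(2), such a $K$-type either lies in $\gamma$ or has both greater height and greater norm. So $\overline\PP(\sigma)=\Delta(\sigma)$, and there are no nonzero maps between the summands coming from different packets. Now use Theorem \ref{thm:structure}(3), noting that the projections of $\Delta_\gamma$ onto the $\Delta(\sigma)$ have degree zero and so lie in $E_\gamma$.
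\end{proof}

\begin{remark}
Up to passing to the opposite algebra, the left side is the corner algebra on which the homomorphism $\boldsymbol\pi_n$ of \cite{GE} is defined. Its Jacobson radical vanishes by the corollary, so the main theorem of \cite{GE} implies that $\boldsymbol\pi_n$ is injective. Our isomorphism is built from cohomological rather than real parabolic induction, and we do not compare the two maps further.
\end{remark}

\begin{remark}
Theorem \ref{thm:main}(1) is the counterpart for modules of the conjecture in \cite{Yu} that the fiber at $t=1$ is the minimal extension $i_!\phi$. We do not prove that conjecture for sheaves. Nor do we decide whether $M(\lambda_t,Q,\phi)$ is generated by its minimal $K$-types.
\end{remark}

\subsection{Examples}

Let $G_\R=SL(2,\R)$. The $K$-types are the integers, $\Zo=[-1,1]$, and $\hgt n=\max(|n|-1,0)$. The packets are $\{0\}$, $\{1,-1\}$ and the singletons $\{n\}$ with $|n|\ge2$. Their algebras are $\C[\nu^2]$, $\C[\nu]\rtimes\ZZ/2$ and $\C$. For $|n|\ge2$, the module $\Delta(n)$ is the Rees module of a discrete series representation. The two simple modules of $\C[\nu]\rtimes\ZZ/2$ at $\nu=0$ give the limits of discrete series. If $\pi$ is the trivial representation, then $\M(\pi)_1$ is a reducible spherical principal series. In that case $\M(\pi)_0$ is the ring of functions on a smooth conic in $\fs^*$, and it is irreducible.

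Now let $G_\R$ be a connected complex group. Each root of $\fk$ occurs twice in $\fg$, so $\Zo$ is the convex hull of the Weyl orbit of $2\rho_c$, and $\lambda(\varpi)=\varpi$. Every packet is a single $K$-type. Its algebra is $\Sym(\fa)^{W_\varpi}$, where $\fa\cong\ft$ and $W_\varpi$ is the stabilizer of the highest weight. The spectra of these algebras are the varieties by which Higson matched the two admissible duals in \cite{Higson11}.

\end{document}
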